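\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Lm}{\Lambda}
\newcommand{\lm}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\var}{var}

\title{Lagrangian, Orthogonal and Momentum Amplituhedra Without Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The momentum amplituhedron, the ABJM amplituhedron and the Lagrangian amplituhedron are images of the totally nonnegative ordinary, orthogonal and Lagrangian Grassmannians, under maps which depend on totally positive data. A central problem about these spaces is whether they are tiled by images of totally nonnegative cells. The known tiling theorems place an additional hypothesis on the data. We show that some such hypothesis is necessary. In each of the three families, and in every sufficiently large rank, there is an open set of totally positive data for which the amplituhedron has no tiling, by BCFW cells or by any other cells. For these data, the amplituhedron map has disconnected fibers over an open set, and two crossing Mandelstam boundaries meet in a reflex corner. The examples come from a closed path in the honeycomb lattice which bounds two different immersed discs.
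\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The totally nonnegative Grassmannian is a union of \emph{positroid cells}, each parametrized by a planar network \citep{Pos06}. Two of its symmetric loci have similar descriptions. \citet{Kar18} treated the Lagrangian Grassmannian, using networks with a mirror symmetry, and \citet{GP20} related the orthogonal Grassmannian to planar Ising networks.

Much of the interest in these cells comes from the \emph{amplituhedron}, the image of the totally nonnegative Grassmannian under a totally positive linear map. \citet{AT14} conjectured that the cells produced by the BCFW recursion for scattering amplitudes \emph{tile} the $m=4$ amplituhedron: they map injectively, with disjoint images whose union is dense. \citet{ELT25} proved this for the standard BCFW cells and every totally positive map.

Three relatives of the amplituhedron are adapted to spinor variables. The \emph{momentum amplituhedron} is an image of the ordinary Grassmannian \citep{DFLP19}. The \emph{ABJM amplituhedron} is an image of the orthogonal Grassmannian \citep{HKWZ22,HKZ22}. The \emph{Lagrangian amplituhedron} of \citet{KT26} is an image of Karpman's space. BCFW tilings were established for the first by \citet{Gal24} and for the second by \citet{OT25}, and a proof for the third is announced in \citep{KT26}. Each of these results requires more of the data than total positivity. The extra conditions force certain functions, the planar Mandelstam variables, to be nonnegative. It is known that these functions can be negative for general totally positive data. To our knowledge, it has remained open whether the tilings survive.

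In this paper, we show that they do not. Consider the momentum or ABJM amplituhedron for $k$-planes in $\R^{2k}$ with $k\geq 85$, or the Lagrangian amplituhedron with $k\geq170$. Our main result, Theorem \ref{main}, gives a nonempty open set of totally positive data for which \emph{no} collection of cells is a tiling. In particular, the analog of the theorem of Even-Zohar, Lakrec and Tessler is false in all three families, whichever version of the BCFW recursion is used. We also show that the Lagrangian amplituhedron can be strictly smaller than the symmetric part of the corresponding momentum amplituhedron. This contrasts with Karpman's theorem that the totally nonnegative Lagrangian Grassmannian is the whole symmetric part of the totally nonnegative Grassmannian. Our results do not affect statements made under the stronger positivity hypotheses, and we have not tried to minimize $k$.

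\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\draw[thick] plot[smooth cycle] coordinates {(-3,1) (-3,-1) (-2,-3) (1,-2.7) (1.9,-1.6) (0.4,0) (-0.6,1.2) (-0.5,1.8) (0,2) (0.5,1.8) (0.6,1.2) (-0.4,0) (-1.9,-1.6) (-1,-2.7) (2,-3) (3,-1) (3,1) (2,3) (-1,2.7) (-1.9,1.6) (-0.4,0) (0.6,-1.2) (0.5,-1.8) (0,-2) (-0.5,-1.8) (-0.6,-1.2) (0.4,0) (1.9,1.6) (1,2.7) (-2,3)};
\end{tikzpicture}
\caption{Milnor's curve. It bounds an immersed disc shaped like the letter N, and also the mirror image of that disc.}
\label{doodle}
\end{figure}

Our method starts from Galashin's dictionary between the momentum amplituhedron and origami \citep{Gal24}, which builds on \citep{KLRR22,CLR23}. A point of the amplituhedron determines a plane polygon, and a totally positive preimage determines an immersed disc bounded by that polygon. A classical example of Milnor, shown in Figure \ref{doodle}, is a curve which bounds two different immersed discs \citep{Poe68}. We realize both discs by totally nonnegative planes, and give each disc a narrow neck. Near the resulting point, the amplituhedron is a union of two overlapping half-spaces, one for each disc. We then show that a tile which uses part of one half-space must use all of it.

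Section \ref{back} contains definitions and some linear algebra. In Section \ref{discs}, we give a short proof of the part of Galashin's dictionary that we need. In Section \ref{honey} we go in the other direction, and build totally nonnegative planes of all three kinds from discs made of hexagons. Section \ref{two} describes our example, and Section \ref{notile} proves the main theorem.

\section{Background}\label{back}

\subsection{Three totally nonnegative Grassmannians}

Let $\Gr(k,n)$ be the Grassmannian of $k$-planes in $\R^n$. We view a plane as the row span of a $k\times n$ matrix, and speak of its \emph{columns}. The subsets $\Gr_{\geq0}(k,n)$ and $\Gr_{>0}(k,n)$ consist of the planes with nonnegative and positive Pl\"ucker coordinates, respectively. For $I\subseteq[n]=\{1,\ldots,n\}$, define bilinear forms
\[(u,v)_I=\sum_{i\in I}(-1)^iu_iv_i,\qquad (u,v)=(u,v)_{[n]}.\]
We write $C^\vee$ for the orthogonal complement of $C$ under $(\cdot,\cdot)$, and $C^\perp$ for its Euclidean complement. The Pl\"ucker coordinates of $C^\vee$ are those of $C$, with complementary indices. Hence $C\mapsto C^\vee$ preserves total nonnegativity and total positivity.

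Let $\var(v)$ be the number of sign changes of $v$, ignoring zeros. A subspace on which $\var\leq k-1$ has dimension at most $k$. We use the following theorem of Gantmakher and Krein; see \citep{Karp17}.

\begin{thm}\label{GK}
A plane $C\in\Gr(k,n)$ is totally nonnegative if and only if $\var(v)\leq k-1$ for all $v\in C$.
\end{thm}

Except in Section \ref{discs}, we take $n=2k$. Let $\rev$ be the map which reverses the coordinates of a vector. The letter $G$ denotes one of
\[\Gr(k,2k),\qquad \OG(2k)=\{C\mid C^\vee=C\},\qquad \Lm(2k)=\{C\mid C^\vee=\rev C\}.\]
The last is the Lagrangian Grassmannian for the form $(\rev u,v)$ used in \citep{Kar18}. We set $\theta=\mathrm{id}$ in the orthogonal case and $\theta=\rev$ in the Lagrangian case.

Let $G_{\geq0}=G\cap\Gr_{\geq0}(k,2k)$. Its \emph{cells} are the nonempty loci on which the matroid is fixed. Each cell is semialgebraic and homeomorphic to an open ball. Its closure is obtained by adding cells of smaller dimension \citep{Pos06,Rie06,Kar18,GP20}.

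\subsection{Amplituhedra and tilings}

Let $K$ be the manifold of pairs $\xi=(L,M)$ of $2$-planes in $\R^n$ with $(L,M)=0$. We say that $C$ \emph{carries} $\xi$ if $L\subseteq C$ and $M\subseteq C^\vee$. Set $K_G=K$ if $G=\Gr(k,2k)$. Otherwise, let $K_G\subset K$ be the locus where $M=\theta L$.

\emph{Positive data} for $G$ consist of planes $A,B\in\Gr_{>0}(k-2,2k)$, with $B=\theta A$ in the orthogonal and Lagrangian cases. They determine a continuous map
\[\Phi:G_{\geq0}\rightarrow K_G,\qquad \Phi(C)=(C\cap A^\perp,\;C^\vee\cap B^\perp).\]
Both intersections have dimension two, by sign variation \citep{Karp17}. We write $\M_G(A,B)$ for the image of $\Phi$.

For the three choices of $G$, this image is the momentum, ABJM and (reflected) Lagrangian amplituhedron respectively, in the kinematic picture of \citep[Sections 2 and 3]{KT26}. In the notation used there, $\Lm=A^\perp$, while $\widetilde\Lm$ or $W$ is the totally positive $(k+2)$-plane $B^\vee$. The spinor plane $\lm$ is $L$, and $\widetilde\lm$ is obtained from $M$ by negating alternate coordinates.

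The amplituhedron lies in
\[K_G(A,B)=\{(L,M)\in K_G\mid L\subseteq A^\perp,\ M\subseteq B^\perp\}.\]
For $\xi\in K_G(A,B)$ and $C\in G_{\geq0}$, we have $\Phi(C)=\xi$ if and only if $C$ carries $\xi$. We record three numbers.
\[\begin{array}{c|ccc}
G&\Gr(k,2k)&\OG(2k)&\Lm(2k)\\ \hline
c&4&3&1\\
d&4k-4&2k-3&2k-1\\
f&4k-8&2k-4&2k-4
\end{array}\]
The manifold $K_G$ is cut out of $\Gr(2,n)^2$ or $\Gr(2,n)$ by $c$ equations with independent differentials, and has dimension $d+f$. The points of $K_G$ carried by a fixed $C\in G$ form an irreducible variety of dimension $f$. The amplituhedron has dimension $d$.

\begin{defn}
A \emph{tiling} of $\M_G(A,B)$ is a collection of $d$-dimensional cells of $G_{\geq0}$ such that $\Phi$ is injective on their union, and maps this union to a dense subset of $\M_G(A,B)$.
\end{defn}

\subsection{Mandelstam variables}

A \emph{frame} for $(L,M)\in K$ is a pair $\lm,\mu\in\CC^n$ such that the real and imaginary parts of $\lm$ span $L$, and those of $\mu$ span $M$. The \emph{Mandelstam variable} of $I\subseteq[n]$ is
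\[s_I=|(\lm,\mu)_I|^2-|(\lm,\bar\mu)_I|^2.\]
This is $-4$ times the determinant of $(\cdot,\cdot)_I$ on $L\times M$, in the given bases. We will always work near one point of $K$ with a preferred frame. A smooth choice of frames near the preferred one makes $s_I$ a function, whose sign does not depend on the choice.

Let $\kappa_I(C)$ be the rank of $(\cdot,\cdot)_I$ on $C\times C^\vee$. The left kernel of this pairing is $(C\cap\R^I)\oplus(C\cap\R^{[n]\setminus I})$. Hence
\[\kappa_I(C)=r(I)+r([n]\setminus I)-k,\]
where $r$ is the rank function of the matroid of $C$. In particular, $\kappa_I$ is constant on cells and submodular in $I$. If $\kappa_I(C)\leq1$, then $s_I$ vanishes at every point carried by $C$. We need two converses.

\begin{lem}\label{linalg}
Let $C\in\Gr(k,2k)$, with $k\geq3$.
\begin{enumerate}[(a)]
\item Suppose that $C$ carries $\xi=(L,M)$, that $(L,M)_I\neq0$, and that $s_I(\xi)=0$. If $s_I\geq0$ at all nearby points of $K$ carried by $C$, then $\kappa_I(C)=1$.
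\item If $C\in G$ and $s_I$ vanishes at all points of $K_G$ carried by $C$, then $\kappa_I(C)\leq1$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), choose bases $u_0,u_1$ of $L$ and $v_0,v_1$ of $M$ with $(u_0,v_0)_I=1$. The determinant of the pairing between $u_0,u$ and $v_0,v$ is
\[(u,v)_I-(u,v_0)_I(u_0,v)_I.\]
This is a bilinear function on $C\times C^\vee$ which vanishes at $(u_1,v_1)$ and does not change sign nearby. It is therefore zero, so $\kappa_I(C)=1$.

Part (b) is clear for $G=\Gr(k,2k)$. In the other cases, suppose the form $b(u,v)=(u,\theta v)_I$ on $C$ has rank at least two. We must find a $2$-plane on which it is nondegenerate. This is clear if $b$ is alternating. Otherwise, choose $u_0$ with $b(u_0,u_0)\neq0$, and then $u,v$ with $b(u_0,u_0)b(u,v)\neq b(u,u_0)b(u_0,v)$. Restrict $b$ to a $3$-space containing these vectors. Its adjugate matrix has rank one or three, so is not skew-symmetric. The quadratic form of the adjugate computes the determinants of $b$ on $2$-planes, so one of these is nonzero.
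\end{proof}

\section{Immersed discs from totally positive planes}\label{discs}

In this section $n>k$ is arbitrary. Let $\lm\in\CC^n$ have nonzero entries, and set $\lm_{n+1}=(-1)^{k-1}\lm_1$. We call $\lm$ \emph{$k$-admissible} if the ratios $\lm_{j+1}/\lm_j$ have arguments $\alpha_j\in(-\pi,\pi)$ with
\[\alpha_1+\cdots+\alpha_n=(k-1)\pi.\]
This is an open condition.

\begin{lem}\label{angles}
Let $C\in\Gr_{\geq0}(k,n)$, and let $\lm\in C\otimes\CC$ be $k$-admissible. Then $\alpha_j\geq0$ for all $j$. The inequality is strict if columns $j$ and $j+1$ of $C$ are linearly independent.
\end{lem}

\begin{proof}
Let $\zeta$ be a uniformly random unit complex number, and count the sign changes of $\operatorname{Re}(\zeta\lm_1),\ldots,\operatorname{Re}(\zeta\lm_{n+1})$. Almost surely, the count is at most $k$ by Theorem \ref{GK} and has the parity of $k-1$, so it is at most $k-1$. Its expectation is $\sum|\alpha_j|/\pi$. Thus $\sum|\alpha_j|\leq\sum\alpha_j$, which proves the first claim. If $\alpha_j=0$ and the two columns are independent, a small change of $\lm$ within $C\otimes\CC$ makes $\alpha_j$ negative, a contradiction.
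\end{proof}

An \emph{admissible triple} consists of $C\in\Gr_{\geq0}(k,n)$, a $k$-admissible $\lm\in C\otimes\CC$, and an $(n-k)$-admissible $\mu\in C^\vee\otimes\CC$. We denote the angles of $\mu$ by $\beta_j$. Define
\begin{equation}\label{polygon}
z_j=\sum_{i\leq j}(-1)^i\,\overline{\lm_i\mu_i},\qquad w_j=\sum_{i\leq j}(-1)^i\lm_i\bar\mu_i.
\end{equation}
Both polygons close up, so we read their indices modulo $n$. The polygon $z$ turns left by $\pi-\alpha_j-\beta_j$ at $z_j$. For a cyclic interval $I=\{a+1,\ldots,b\}$, we have
\begin{equation}\label{chord}
s_I=|z_a-z_b|^2-|w_a-w_b|^2.
\end{equation}

\begin{defn}
A \emph{filling} of an admissible triple is a triangulated disc $\Delta$ with boundary vertices $1,\ldots,n$ in counterclockwise order, together with maps $z,w:\Delta\rightarrow\CC$ which extend \eqref{polygon} and are affine on triangles. We require the following.
\begin{enumerate}
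\item On each triangle, $z$ is an orientation-preserving embedding and $w\circ z^{-1}$ is an isometry.
\item Measured by $z$, the total angle is $2\pi$ at each interior vertex, and $\alpha_j+\beta_j$ at boundary vertex $j$.
\end{enumerate}
\end{defn}

Since $\alpha_j+\beta_j<2\pi$, the map $z$ is locally injective. The next proposition is a version of Galashin's theorem on t-immersions \citep{Gal24}.

\begin{prop}\label{fill}
Let $2\leq k<n$. Every admissible triple with $C\in\Gr_{>0}(k,n)$ has a filling. The triangulated disc may be chosen to depend only on $k$ and $n$, and the maps to depend continuously on the triple.
\end{prop}

\begin{proof}
We use induction on $n$. If $n=k+1$, then $\mu$ is a complex multiple of a positive vector, so all $\beta_j$ vanish. All $\alpha_j$ are positive, by Lemma \ref{angles}. The polygon $z$ turns left at each vertex, by $2\pi$ in total, so it is convex. The polygon $w$ is congruent to it. Triangulating from one vertex gives the filling.

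Now let $n\geq k+2$. Let $x_i(t)$ be the \emph{bridge} which adds $t$ times column $i$ to column $i+1$. The corresponding operation on $C^\vee$ adds $t$ times column $i+1$ to column $i$. Start with $C'\in\Gr_{>0}(k,n-1)$, append a zero column, and apply
\[x_{n-1}(t_{n-1}),\ x_{n-2}(t_{n-2}),\ \ldots,\ x_{n-k}(t_{n-k})\]
in this order. This is a standard bridge parametrization, and gives a homeomorphism $\Gr_{>0}(k,n-1)\times\R_{>0}^k\rightarrow\Gr_{>0}(k,n)$; see \citep{Pos06} or \citep[Section 2]{Kar18}.

All the intermediate planes are totally nonnegative. Consider the plane obtained just after applying $x_i$. If $i<n-1$, its columns $i$ and $i+1$ are independent, since they have the same span as two columns of $C'$. Columns $i$ and $i+1$ of its dual are independent for every $i$. Indeed, we start with $C'^\vee\oplus\R$, and just before $x_i$ is applied, column $i+1$ has a nonzero component in the last summand while column $i$ does not.

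We now undo the bridges one at a time. Suppose the current triple is admissible, and the last bridge applied was $x_i(t)$ with $i<n-1$. By Lemma \ref{angles}, all angles are nonnegative, and $\alpha_i,\beta_i>0$. Undoing the bridge replaces
\[\lm_{i+1}\mapsto\lm_{i+1}-t\lm_i,\qquad \mu_i\mapsto\mu_i-t\mu_{i+1}.\]
This transfers an angle $\delta\in(0,\pi-\alpha_i)$ from $\alpha_{i+1}$ to $\alpha_i$, and an angle $\delta'\in(0,\pi-\beta_i)$ from $\beta_{i-1}$ to $\beta_i$. So the new triple is admissible. Only vertex $i$ of the polygon moves, to a point $z_i'$. The vectors from $z_i$ to $z_{i+1}$, $z_i'$ and $z_{i-1}$ are $(-1)^{i+1}$ times
\[\overline{\lm_{i+1}\mu_{i+1}},\qquad t\,\overline{\lm_i\mu_{i+1}},\qquad\overline{\lm_i\mu_i}.\]
Hence $T=(z_i,z_{i+1},z_i')$ and $T'=(z_{i-1},z_i,z_i')$ are positively oriented triangles, with respective angles
\[(\alpha_i,\ \delta,\ \pi-\alpha_i-\delta),\qquad(\delta',\ \beta_i,\ \pi-\beta_i-\delta').\]
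The sides of $T$ share the factor $\mu_{i+1}$, and those of $T'$ share the factor $\lm_i$. So the corresponding triangles for $w$ are congruent to $T$ and $T'$. Given a filling of the new triple, attach $T\cup T'$ along the two boundary edges at $z_i'$. The total angle at $z'_i$ becomes $2\pi$, and we obtain a filling of the old triple.

It remains to undo the bridge with $i=n-1$. Here $\lm_n=t\lm_{n-1}$, so $\alpha_{n-1}=0$, while $\beta_{n-1}>0$. We make the same replacement, and delete the last coordinates of $\lm$ and $\mu$. Now $z'_{n-1}=z_n$, and only the triangle $T'$ appears. The angle $\beta_{n-2}$ drops by $\delta'$. The angles at the last vertex of the new polygon are $\alpha_n$ and $\beta_n-(\pi-\beta_{n-1}-\delta')$, since the sign in the cyclic convention for $\mu$ has changed. Thus we have an admissible triple for $C'$. It has a filling by induction, and we attach $T'$ along one edge.

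The gluing pattern is independent of the triple, and every step is continuous.
\end{proof}

We will also need to choose positive data through a given point. A statement of this kind also appears in \citep{Gal24}.

\begin{lem}\label{data}
Let $\lm$ be $k$-admissible with all $\alpha_j>0$, and let $L$ be its real $2$-plane. Then $L\subseteq A^\perp$ for some $A\in\Gr_{>0}(k-2,n)$.
\end{lem}

\begin{proof}
Set $b_j=\operatorname{Im}(\bar\lm_j\lm_{j+1})>0$. Then $\lm_{j+1}/b_j+\lm_{j-1}/b_{j-1}$ is a real multiple of $\lm_j$. So $L$ lies in the kernel of a real symmetric matrix whose only nonzero entries above the diagonal are $1/b_j$ in position $(j,j+1)$ and $(-1)^{k-1}/b_n$ in position $(1,n)$. Let $\tau_1\geq\cdots\geq\tau_n$ be its eigenvalues.

For $0<m<n$ with $m\equiv k\pmod2$, the induced derivation of $\bigwedge^m\R^n$ is irreducible, with nonnegative off-diagonal entries. By the Perron--Frobenius theorem, $\tau_m>\tau_{m+1}$, and the span $V_m$ of the first $m$ eigenvectors is totally positive. Set $V_0=0$ and $V_n=\R^n$. Since $0$ is a multiple eigenvalue, we have $L=V_m\cap V_{m-2}^\perp$ for some $m\equiv k\pmod 2$. Applying Theorem \ref{GK} to $V_m$ and $V_{m-2}^\vee$ gives $m-2\leq\var(v)\leq m-1$ for generic $v\in L$. The hypothesis on the angles gives $k-2\leq\var(v)\leq k-1$. Hence $m=k$, and we take $A=V_{k-2}$.
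\end{proof}

\section{Totally nonnegative planes from honeycomb discs}\label{honey}

We draw the complex plane with the positive real axis pointing up, and call $\operatorname{Re}z$ the \emph{height} of $z$. For integers $x\equiv y\pmod 2$, let $H(x,y)$ be the regular hexagon of side one, with two vertical sides, centered at $(3y-\sqrt{-3}\,x)/2$. These hexagons form a honeycomb, in which $y$ numbers the rows and $x$ increases to the right. The neighbors of $H(x,y)$ are $H(x\pm2,y)$ and $H(x\pm1,y\pm1)$.

Color the top vertex of each hexagon black, and the bottom vertex white. For an edge $e$, the vector $p_e$ from its black end to its white end is a cube root of unity.

\begin{defn}
A \emph{honeycomb disc} is a disc $D$ glued from hexagons, with a locally injective map to the plane which takes each hexagon isometrically to a hexagon of the honeycomb. A boundary vertex is \emph{convex} if it lies on one hexagon, and \emph{reflex} if it lies on two. A \emph{neck} is an interior edge with both ends on the boundary.
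\end{defn}

Number the boundary edges $e_1,\ldots,e_{2k}$ counterclockwise, starting from a white vertex, so that $e_i$ joins vertices $i-1$ and $i$. We identify a neck with either of the cyclic intervals of edges that it cuts off. We say $D$ is \emph{symmetric} if it has an involution $\rho$ which covers the reflection in a vertical line and fixes vertex $0$. In this case $\rho$ preserves colors, and $\rho e_i=e_{2k+1-i}$.

The boundary turns by $2\pi$ in total, so there are $k+3$ convex vertices and $k-3$ reflex vertices. If $D$ has $h$ hexagons and $m$ interior vertices, then counting corners of hexagons gives
\begin{equation}\label{euler}
2h-m=k-1.
\end{equation}

Set $\epsilon_1=1$. Let $\epsilon_{i+1}=\epsilon_i$ if vertex $i$ is convex, and $\epsilon_{i+1}=-\epsilon_i$ if it is reflex. A function $v$ on the edge set $E$ of $D$ has a \emph{boundary vector} $\partial v$, with entries
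\[(\partial v)_i=(-1)^i\epsilon_iv_{e_i}.\]
Take $\lm=\mu=\partial p$. Since $\bar p_e^{\,2}=p_e$, the polygon $z$ of \eqref{polygon} is a translate of the boundary of $D$, while $w$ equals $0$ at white vertices and $-1$ at black ones. Both polygons close up, so $(\lm,\mu)$ is a frame for a point $\xi_D\in K$. This is our preferred frame. It depends only on the boundary path of $D$.

The angles $\alpha_j=\beta_j$ are $\pi/3$ at convex vertices and $2\pi/3$ at reflex vertices, so $\lm$ and $\mu$ are $k$-admissible. Clearly $\xi_D\in K_{\OG(2k)}$. If the boundary path has a mirror symmetry as above, then $\mu=\pm\rev\bar\lm$, so $\xi_D\in K_{\Lm(2k)}$ as well.

\begin{prop}\label{glue}
Let $D$ be a honeycomb disc, which is symmetric if $G=\Lm(2k)$. Let $\xi\in K_G$ be sufficiently close to $\xi_D$, and suppose that $s_I(\xi)=0$ for every neck $I$. Then $\xi$ is carried by some $C\in G_{\geq0}$ with $\kappa_I(C)\leq1$ for every neck $I$.
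\end{prop}

\begin{proof}
Choose a frame for $\xi$ near the preferred one, with $\mu=\lm$ in the orthogonal case and $\mu=\pm\rev\bar\lm$ in the Lagrangian case. Then \eqref{polygon} assigns a point $(z,w)\in\CC^2$ to each boundary vertex. Call a vector of $\CC^2$ \emph{null} if its coordinates have equal absolute value. Boundary edges are null, and so are necks, by \eqref{chord}.

We first place the interior vertices so that all edges are null. For $\xi=\xi_D$, the disc itself gives such a placement, with $w\in\{0,-1\}$. Up to sign, the three edge vectors at a vertex are then
\begin{equation}\label{three}
(1,1),\qquad(\omega,1),\qquad(\omega^2,1),
\end{equation}
where $\omega$ is a primitive cube root of unity. They form a real basis of $\CC\times\R$. For nearby $\xi$, place the interior vertices one at a time. Each must be null separated from at most three vertices already placed. These conditions have independent differentials, so there is a solution near the original position.

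In the orthogonal case we do this within $\CC\times\R$. In the Lagrangian case we place mirror pairs together, so that $\rho$ acts by $(z,w)\mapsto(\bar z,w)$. No edge joins a mirror pair, since the two vertices have the same color. A vertex fixed by $\rho$ is placed in $\R\times\CC$, subject to at most two conditions, which are again independent.

Next, write the vector of each edge $e$, from black to white, as $(\overline{\lm_e\mu_e},\lm_e\bar\mu_e)$ with $\lm_e,\mu_e$ near $p_e$. On boundary edges we use the values whose boundary vectors form our frame. On interior edges we require $|\lm_e|=|\mu_e|$, which makes the choice unique. Then $\mu_e=\lm_e$ in the orthogonal case, and $\mu_e=\bar\lm_{\rho e}$ in the Lagrangian case.

For an edge $e$ of a hexagon $H$, let $o_H(e)=1$ if the counterclockwise boundary of $H$ traverses $e$ from black to white, and let $o_H(e)=-1$ otherwise. On functions of the six edges, define
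\[Q_H(u,v)=\sum_e o_H(e)u_ev_e.\]
The edge vectors around $H$ sum to zero, so the real $2$-planes $L_H$ and $M_H$ given by $(\lm_e)$ and $(\mu_e)$ are $Q_H$-orthogonal. Let $C_H^0$ be the span of $o_H$, $\operatorname{Re}p$ and $\operatorname{Im}p$. This $3$-plane is its own $Q_H$-complement. The plane $o_HC_H^0$, obtained by multiplying entrywise, is totally positive: its columns are the homogeneous coordinates of the vertices of a regular hexagon.

Choose a $3$-plane $C_H\supset L_H$ near $C_H^0$ whose $Q_H$-complement $C_H^\vee$ contains $M_H$. Both $o_HC_H$ and $o_HC_H^\vee$ are totally positive. In the orthogonal case, $L_H$ is isotropic and we take $C_H^\vee=C_H$. In the Lagrangian case we take $C_{\rho H}^\vee=\rho C_H$. This is a constraint only if $\rho H=H$, when it asks for a Lagrangian plane containing the isotropic plane $L_H$, for the symplectic form $Q_H(u,\rho v)$. These choices are possible because the orthogonal and symplectic groups act transitively on isotropic $2$-planes, so we may move $C^0_H$ by a group element near the identity.

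Now set
\[V=\{v\in\R^E\mid v|_H\in C_H\text{ for all }H\},\qquad V^\vee=\{v\in\R^E\mid v|_H\in C_H^\vee\text{ for all }H\},\]
and $C=\partial V$. Each interior edge has opposite signs in its two hexagons. So in $\bigoplus_H\R^6$ with the form $\bigoplus_HQ_H$, the complement of the subspace $\R^E$ is $\ker\partial$, and the induced form on the quotient is $(\cdot,\cdot)$. It follows that $C^\vee=\partial V^\vee$.

We claim that $\var(\partial v)\leq k-1$ for all $v\in V$. By adding a small generic real combination of $(\operatorname{Re}\lm_e)$ and $(\operatorname{Im}\lm_e)$, we may assume $v$ has no zero entries. Mark a corner of a hexagon if $v$ has the same sign on its two edges. The marked corners of $H$ are the cyclic sign changes of $o_Hv$, so there are at most two, by Theorem \ref{GK} and parity.

Each interior vertex has a marked corner, since two of its three edges have the same sign. A sign change of $\partial v$ at a convex vertex means that its corner is marked. A sign change at a reflex vertex means that $v$ has opposite signs on the two boundary edges, so one of the two corners is marked. Hence $\var(\partial v)\leq2h-m$, and \eqref{euler} proves the claim.

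The same argument applies to $V^\vee$. So $C$ and $C^\vee$ both have dimension at most $k$, hence exactly $k$, and $C$ is totally nonnegative. By construction, $C$ lies in $G$ and carries $\xi$. Finally, let $e$ be a neck cutting off $I$. Summing $Q_H(u,v)=0$ over the hexagons on one side of $e$ gives $(\partial u,\partial v)_I=\pm u_ev_e$ for $u\in V$ and $v\in V^\vee$. Thus $\kappa_I(C)\leq1$.
\end{proof}

\section{Two discs with the same boundary}\label{two}

\subsection{The construction}

Define sequences $X_1,\ldots,X_6$ by
\[\begin{array}{c|rrrrrrrrr}
y&0&1&2&3&4&5&6&7&8\\ \hline
X_1=-X_4&-6&-5&-6&-5&-6&-5&-6&-5&-6\\
X_2=-X_3&4&3&2&3&2&1&0&-1&-2\\
X_5=-X_6&2&3&2&1&0&-1&-2&-3&-4
\end{array}\]
For $j$ odd, let $\gamma_j$ be the path which descends along the left sides of the hexagons $H(X_j(y),y)$, from height $25/2$ to height $-1/2$. For $j$ even, let $\gamma_j$ be the path which ascends along their right sides. Each path has $17$ edges, and height is strictly monotone along it.

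For $i$ odd and $j$ even, the \emph{strip} $S_{ij}$ consists of the hexagons $H(x,y)$ with $0\leq y\leq8$ and $X_i(y)\leq x\leq X_j(y)$. We also use four \emph{caps}. The cap $P_{SW}$ consists of the hexagons with $-5\leq x\leq3$ in row $-1$, and those with $-4\leq x\leq2$ in row $-2$. Reflecting it by $x\mapsto-x$, by $y\mapsto8-y$, and by both gives $P_{SE}$, $P_{NW}$ and $P_{NE}$ respectively. Form two honeycomb discs from the lists
\begin{align*}
D_1&:\quad P_{NW},\ S_{16},\ P_{SW},\ S_{52},\ P_{NE},\ S_{34},\ P_{SE},\\
D_2&:\quad P_{SW},\ S_{12},\ P_{NW},\ S_{36},\ P_{SE},\ S_{54},\ P_{NE}.
\end{align*}
In each list, we take disjoint copies of the pieces, and glue consecutive pieces along their common edges. The discs $D_1$ and $D_2$ are mirror images.

Both discs have the following boundary path, which is a lattice version of Figure \ref{doodle}. It runs down $\gamma_1$, under $P_{SW}$, up $\gamma_2$, and across the two top edges of $H(0,8)$. It continues down $\gamma_3$, under $P_{SE}$, up $\gamma_4$, and over $P_{NE}$. It then runs down $\gamma_5$, across the two bottom edges of $H(0,0)$, up $\gamma_6$, and over $P_{NW}$. There are $6\cdot17+4\cdot16+4=170$ edges, so $k=85$. We take vertex $0$ to be the bottom vertex of $H(0,0)$.

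An edge between two hexagons is a neck exactly when they have no common neighbor in the disc. In two consecutive rows of one piece, the values of $x$ form an interval of integers. If this interval has at least three elements, these rows contain no neck. The only exceptions are rows $1$ and $2$ of $S_{52}$ and of $S_{36}$. The same reasoning applies where a strip meets a cap. Hence each disc has exactly one neck. The neck $I$ of $D_1$ lies between $H(3,1)$ and $H(2,2)$, and joins $\gamma_2$ to $\gamma_5$. The neck $J$ of $D_2$ is its mirror image, and joins $\gamma_3$ to $\gamma_6$.

We obtain every $k\geq85$ by making the same changes to both discs. Adding a hexagon at the left end of each row of $S_{16}$, $S_{12}$, $P_{SW}$ and $P_{NW}$ increases $k$ by two. Adding $H(-3,-3)$ to $P_{SW}$ increases $k$ by one. Neither change creates a neck.

For $G=\Lm(2k)$ we need symmetric discs. Take $D_i$ together with its reflection under $x\mapsto16-x$. Join $P_{SE}$ to its reflection by the five hexagons
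\[H(7,-1),\quad H(9,-1),\quad H(6,-2),\quad H(8,-2),\quad H(10,-2),\]
gluing the first two also to $H(6,0)$ and $H(10,0)$. Take vertex $0$ to be the bottom vertex of $H(8,0)$. This doubles $k$. Adding $H(7,-3)$ and $H(9,-3)$ increases $k$ by one more, so we obtain every $k\geq170$. The necks are now $I$ and its reflection in the first disc, and $J$ and its reflection in the second. On $K_G$, a neck is null if and only if its reflection is.

From now on we fix $G$ and $k$, and write $\xi_0$ for the common point $\xi_{D_1}=\xi_{D_2}\in K_G$. We have $s_I(\xi_0)=s_J(\xi_0)=0$. As cyclic intervals, we take $I$ to run from $\gamma_2$ to $\gamma_5$, and $J$ from $\gamma_3$ to $\gamma_6$. Thus $I$ and $J$ cross. Each end of one neck is at distance greater than one from each end of the other, so \eqref{chord} gives
\begin{equation}\label{cross}
s_{I\cap J}(\xi_0)>0,\qquad s_{I\cup J}(\xi_0)>0.
\end{equation}

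\subsection{The planes which carry nearby points}

Let $g_t=\exp(tN)$, where $N$ is the $n\times n$ matrix with ones in positions $(i,i\pm1)$ and zeros elsewhere. The matrix $g_t$ preserves $(\cdot,\cdot)$ and commutes with $\rev$, so it acts on $G$, $K$ and $K_G$. It is totally positive for $t>0$, and then maps $\Gr_{\geq0}(k,n)$ into $\Gr_{>0}(k,n)$.

\begin{prop}\label{types}
There is a neighborhood $U$ of $\xi_0$ in $K$ with the following property. To each pair $(C,\xi)$, where $\xi\in U$ is carried by $C\in\Gr_{\geq0}(k,2k)$, we can assign a \emph{type}, either $I$ or $J$, which is a locally constant function of the pair. Moreover, $s_I(\xi)\geq0$ in type $I$, and $s_J(\xi)\geq0$ in type $J$.
\end{prop}

\begin{proof}
Suppose first that $C$ is totally positive. For $\xi$ near $\xi_0$, we have an admissible triple. Let $\Delta$ be its filling from Proposition \ref{fill}. The boundary polygon is close to that of $D_1$, and we keep the names $\gamma_j$ for the perturbed paths.

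For $0\leq\ell\leq12$, consider the preimage in $\Delta$ of the horizontal line at height $\ell$. Since $z$ is locally injective and the boundary crosses this line monotonically, the preimage is a compact $1$-manifold. Each component maps bijectively to a segment. Its left end lies on a descending part of the boundary, and its right end on an ascending part. The line meets the boundary once on each $\gamma_j$, so we obtain a matching of $1,\ldots,6$. In the Lagrangian case there are six more points, all farther to the right. The three descending ones must be matched with the three ascending ones, so we may ignore them.

The matching is noncrossing, since the components are disjoint. It is also locally constant in $(C,\xi,\ell)$. Indeed, choose disjoint neighborhoods of the components in $\Delta$. After a small change, the preimage still lies in their union, and each contains the same two boundary points, slightly moved. In particular, the matching does not depend on $\ell$.

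At height $0$, the path $\gamma_5$ is to the right of $\gamma_6$, so $5$ is not matched with $6$. At height $12$, the path $\gamma_3$ is to the right of $\gamma_2$, so $2$ is not matched with $3$. Of the five noncrossing matchings, this leaves
\[16\,|\,25\,|\,34\qquad\text{and}\qquad12\,|\,36\,|\,45.\]
We call these type $I$ and type $J$.

In type $I$, the horizontal segments from $\gamma_5$ to $\gamma_2$ lift continuously to $\Delta$. The region they sweep out contains the segment between the ends $z_a,z_b$ of $I$, since at $\xi_0$ this segment runs through the interior of $S_{52}$ and is not parallel to the adjacent boundary edges. So this segment lifts to a path from vertex $a$ to vertex $b$. The images of the path under $z$ and $w$ have the same length. Hence $|w_a-w_b|\leq|z_a-z_b|$, that is, $s_I\geq0$. Type $J$ is similar.

For general $C$, choose $U$ and $t_0>0$ so that the above applies to $\xi g_t$ for all $\xi\in U$ and $0\leq t\leq t_0$. The type of $(Cg_t,\xi g_t)$ is the same for all $t\in(0,t_0]$, and we define this to be the type of $(C,\xi)$. Taking $t=t_0$ shows that it is locally constant. Letting $t\rightarrow0$ gives the inequalities.
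\end{proof}

\begin{prop}\label{local}
After shrinking $U$, the following hold for pairs $(C,\xi)$ as above, as do the same statements with $I$ and $J$ exchanged.
\begin{enumerate}[(a)]
\item If the pair has type $I$ and $s_I(\xi)=0$, then $\kappa_I(C)\leq1$.
\item If $\kappa_I(C)\leq1$, then $\kappa_J(C)\geq2$ and the pair has type $I$.
\item Every $\xi\in U\cap K_G$ with $s_I(\xi)\geq0$ belongs to a pair of type $I$ with $C\in G_{\geq0}$.
\item The functions $s_I$ and $s_J$ have independent differentials on $U\cap K_G$.
\end{enumerate}
\end{prop}

\begin{proof}
The type does not change if we vary $\xi$ slightly with $C$ fixed. Also $(L,M)_I\neq0$, since the ends of $I$ are distinct points of the plane. So (a) follows from Lemma \ref{linalg}(a).

By \eqref{cross} and submodularity, $\kappa_I+\kappa_J\geq\kappa_{I\cap J}+\kappa_{I\cup J}\geq4$. This proves the first claim of (b). If the second failed for points arbitrarily close to $\xi_0$, then by compactness there would be a pair $(C,\xi_0)$ of type $J$ with $\kappa_I(C)\leq1$. By (a) we would also have $\kappa_J(C)\leq1$, a contradiction.

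If $s_I(\xi)=0$, then (c) follows from (b) and Proposition \ref{glue} for $D_1$. For the general case we use the flow $g_t$. Differentiating \eqref{polygon} gives, for $0<j<n$,
\[\dot z_j=(-1)^j\,\overline{(\lm_j\mu_{j+1}+\lm_{j+1}\mu_j)},\qquad\dot w_j=(-1)^j(\lm_j\bar\mu_{j+1}+\lm_{j+1}\bar\mu_j).\]
Evaluate these at $\xi_0$, at an end $j$ of the neck. This vertex is reflex, so $\lm_{j+1}/\lm_j$ has argument $2\pi/3$. We find that $z_j$ moves directly away from the other end with speed two, while $|\dot w_j|=1$. So $s_I$ has positive derivative along the flow. Hence every $\xi\in K_G$ close to $\xi_0$ with $s_I(\xi)\geq0$ has the form $\xi'g_t$, with $s_I(\xi')=0$ and $t\geq0$ small. Applying $g_t$ to a pair of type $I$ over $\xi'$ proves (c).

For (d), consider an end of $I$. The vectors \eqref{three} are independent, so we can move this vertex in $\CC\times\R$, keeping its two boundary edges null and changing $s_I$ to first order. In the Lagrangian case we move the mirror vertex too. Factoring the edge vectors as in the proof of Proposition \ref{glue} gives a curve in $K_G$ through $\xi_0$, along which $s_J$ remains zero. We may do the same with $I$ and $J$ exchanged. This proves (d) at $\xi_0$, and hence nearby.
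\end{proof}

\section{Amplituhedra without tilings}\label{notile}

\begin{thm}\label{main}
Let $G$ be $\Gr(k,2k)$ or $\OG(2k)$ with $k\geq85$, or $\Lm(2k)$ with $k\geq170$. There is a nonempty open set of positive data $(A,B)$ for $G$ for which the following hold.
\begin{enumerate}
\item Some point $\xi$ has a neighborhood $\Omega$ in $K_G(A,B)$ which is a $d$-dimensional coordinate box centered at $\xi$, with $s_I$ and $s_J$ among the coordinates, such that
\[\M_G(A,B)\cap\Omega=\{s_I\geq0\}\cup\{s_J\geq0\}.\]
\item The fiber of $\Phi$ is disconnected over each point of $\Omega$ with $s_I,s_J\geq0$.
\item The amplituhedron $\M_G(A,B)$ has no tiling.
\end{enumerate}
\end{thm}

\begin{proof}
We first choose $\xi$. We may take $U$ to be semialgebraic. By Proposition \ref{local}(d), the set
\[Z=\{\xi\in U\cap K_G\mid s_I(\xi)=s_J(\xi)=0\}\]
is a manifold of dimension $d+f-2$. If $C\in G_{\geq0}$ carries a point of $Z$, then $\kappa_I(C)\geq2$ or $\kappa_J(C)\geq2$, by Proposition \ref{local}(b). By Lemma \ref{linalg}(b), the points of $Z$ carried by $C$ then form a set of dimension at most $f-1$. So the points of $Z$ carried by planes in cells of dimension at most $d-2$ form a semialgebraic set of dimension at most $d+f-3$. Let $Z^\circ$ be the complement in $Z$ of the closure of this set, and choose $\xi=(L,M)\in Z^\circ$. Then
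\begin{equation}\label{generic}
\text{every $C\in G_{\geq0}$ which carries $\xi$ lies in a cell of dimension at least $d-1$.}
\end{equation}

Next we choose the data. Consider all $(A,B)$, not necessarily positive, with $L\subseteq A^\perp$ and $M\subseteq B^\perp$, and with $B=\theta A$ where required. They form an irreducible variety, in which the positive data form a nonempty Euclidean open set by Lemma \ref{data}. The $c$ equations of $K_G$, together with $s_I$ and $s_J$, have independent differentials at $\xi$. We ask that they remain independent when the $2$-planes are confined to $A^\perp$ and $B^\perp$. This condition is Zariski open.

It is also satisfiable. Independence is witnessed by $c+2\leq6$ tangent vectors. As maps $L\rightarrow\R^n/L$, these have images spanning at most $12$ dimensions, so we can choose the $k$-dimensional space $A^\perp/L$ to contain them. For $G=\Gr(k,2k)$, we choose $B$ in the same way. Hence some positive data satisfy the condition. By the implicit function theorem, all nearby positive data satisfy it at some nearby point of $Z^\circ$.

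Fix any such data and point $\xi$. Then $K_G(A,B)$ is a $d$-manifold near $\xi$, and $s_I,s_J$ extend to a coordinate system. Let $\Omega\subseteq U$ be a small box. For $C\in\Phi^{-1}(\Omega)$, the \emph{type} of $C$ means that of $(C,\Phi(C))$. Statements (1) and (2) follow from Propositions \ref{types} and \ref{local}(c), and remain true if we shrink $\Omega$.

We claim that for $\Omega$ small enough,
\begin{equation}\label{walls}
\text{if $C\in\Phi^{-1}(\Omega)$ has type $I$ and $s_I(\Phi(C))>0$, then its cell has dimension at least $d$.}
\end{equation}
If not, there is a cell $S$ of dimension less than $d$, and a sequence $C_m\in S$ of type $I$, with $s_I(\Phi(C_m))>0$ and $\Phi(C_m)\rightarrow\xi$. A limit point $C$ lies in the closure of $S$, carries $\xi$, and has type $I$. By \eqref{generic}, $C$ lies in $S$ itself. By Proposition \ref{local}(a), we have $\kappa_I(C)\leq1$. But then $\kappa_I\leq1$ on all of $S$, so $s_I(\Phi(C_m))=0$, a contradiction. We arrange the same statement for $J$.

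Now suppose there is a tiling. Let $\Omega_I$ and $\Omega_J$ be the half-boxes where $s_I>0$ and $s_J>0$, respectively. For each cell $S$ of the tiling, $\Phi$ is an open map from $S\cap\Phi^{-1}(\Omega)$ to $\Omega$, by invariance of domain. Let $O_S$ be the set of points of $\Omega_I$ which have a preimage of type $I$ in $S$. This set is open. It is also closed in $\Omega_I$: a limit of such preimages has type $I$ and lies in the closure of $S$, so it lies in $S$ by \eqref{walls}. Since $\Omega_I$ is connected, $O_S$ is empty or equal to $\Omega_I$.

By (1), the amplituhedron contains points of $\Omega$ with $s_J<0$. By density, so does the image of some cell $S$ of the tiling. Since this image is open in $\Omega$, it contains such a point with $s_I\neq0$. Its preimage in $S$ cannot have type $J$. So it has type $I$, and $s_I>0$ there. Thus $O_S=\Omega_I$. Likewise, there is a cell $S'$ of the tiling in which every point of $\Omega_J$ has a preimage of type $J$.

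A point of $\Omega_I\cap\Omega_J$ now has two preimages in $S\cup S'$, which are distinct because their types differ. This contradicts the definition of a tiling, and proves (3).
\end{proof}

Finally, the mirror symmetry of Milnor's curve gives a second consequence for the Lagrangian Grassmannian.

\begin{cor}
For $k=85$, there is a totally positive $A$ such that the inclusion
\[\M_{\Lm(2k)}(A,\rev A)\subseteq\M_{\Gr(k,2k)}(A,\rev A)\cap K_{\Lm(2k)}\]
is strict.
\end{cor}

\begin{proof}
Use the undoubled discs with $170$ boundary edges. The reflection $x\mapsto-x$ reverses their common boundary, fixes vertex $0$, and exchanges the two necks. So $\xi_0\in K_{\Lm(2k)}$. Choose $A$ for $\xi_0$ by Lemma \ref{data}. By Proposition \ref{glue}, the point $\xi_0$ lies in the right-hand side.

Suppose $C\in\Lm(2k)_{\geq0}$ carries $\xi_0$. Since $C^\vee=\rev C$, and $C$ and $C^\vee$ have the same function $\kappa$, we have $\kappa_I(C)=\kappa_J(C)$. But by Proposition \ref{local}(a) and (b), applied with $G=\Gr(k,2k)$, exactly one of these numbers is at most one. Hence no such $C$ exists.
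\end{proof}

\end{document}
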